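\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\En{\mathcal{E}}
\newcommand\Lag{\mathcal{L}_0}
\newcommand\Pres{\mathcal{P}(1/2)}
\newcommand\U{\mathcal{U}}
\newcommand\T{\mathcal{T}}
\newcommand\M{\mathcal{M}}
\newcommand\F{\mathcal{F}}
\newcommand\Sep{\mathcal{S}}
\newcommand\Ball{\mathbb{B}}
\newcommand\WF{\mathrm{WF}_h}
\newcommand\Op{\mathrm{Op}_h}
\newcommand\Pc{\Psi_h^{comp}}
\newcommand\dist{\mathrm{dist}}
\newcommand\supp{\mathrm{supp}\,}

\title{A short proof of the WKB expansion of distorted plane waves\\ in chaotic scattering}
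\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Ingremeau describes distorted plane waves, near a hyperbolic trapped set with
negative topological pressure, as a convergent series of WKB states. We give a short proof
of it. The eigenfunction satisfies a closed linear system near the trapped set, and the
expansion is the Neumann series of that system. One estimate, for propagation during a unit
of time, controls both the terms of the series and its remainder. No result on long-time
quantum propagation is quoted.
\end{abstract}

\section{Introduction}

Let $V\in C_c^\infty(\R^d)$ be real valued, and let $P_h=-h^2\Delta+V$. Given a unit vector
$\xi$, exactly one solution of $(P_h-1)E_h=0$ is the sum of $e^{ix\cdot\xi/h}$ and of an
outgoing wave. It is called a \emph{distorted plane wave}. Its behaviour as $h\to0$ is governed
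by the Hamiltonian flow $\Phi^t=\exp(tH_p)$ of $p(x,\xi)=|\xi|^2+V(x)$ on $\En=p^{-1}(1)$. Put
\[
\Gamma^\pm=\{z\in\En:\ \Phi^t(z)\text{ stays bounded as }t\to\mp\infty\},\qquad
K=\Gamma^+\cap\Gamma^- .
\]
If the \emph{trapped set} $K$ is empty, then $E_h$ is locally a Lagrangian state. Otherwise,
incoming rays may spend an arbitrarily long time near $K$, and infinitely many Lagrangian
states are needed. Ingremeau \cite{Ing} showed that they form a convergent series under the
assumptions below. Our purpose is to give a simple proof of that result.

\subsubsection*{Hypotheses on the classical dynamics}
\begin{itemize}
\item \emph{Hyperbolicity}: $K$ is a hyperbolic set without fixed points (Hypothesis \ref{H:hyp}).
\item \emph{Transversality}: the Lagrangian manifold of the incoming wave meets the stable
manifolds of $K$ transversally (Hypothesis \ref{H:trans}).
\item \emph{Topological pressure}: $\Pres<0$ (Hypothesis \ref{H:press}).
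\end{itemize}

\subsubsection*{Statement of the results}
Theorem \ref{T:main}, stated in section \ref{S:statement}, contains the main theorem of
\cite{Ing} (Theorem 5 there; we use the numbering of the arXiv version). It says that,
microlocally near $K$ and in adapted symplectic charts, $E_h$ is a sum of WKB states
$ae^{i\phi/h}$ up to an arbitrary power of $h$. The $C^\ell$ norms of the amplitudes of the
$n$-th generation have an exponentially small sum, with a rate given by the pressure. As in
\cite{Ing}, we treat general eigenfunctions on manifolds which are convex near infinity. The
invariance assumption on the incoming Lagrangian manifold \cite[Hypothesis 3]{Ing} turns out
to be unnecessary. The uniform $L^2_{loc}$ bound is recovered in Corollary \ref{C:L2}.

\subsubsection*{Idea of proof}
The proof rests on three observations.

First, the neighbourhood of $K$ in which we work can be chosen \emph{last}, after the charts
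and after a large time step $T$. If it is small enough, the incoming Lagrangian manifold is
already almost tangent to the weak unstable direction when it arrives there. This is a
compactness statement about tangent spaces (Lemma \ref{L:incl}), and it is all we need to know
about the route from infinity to $K$. The microlocal pieces of $E_h$ near $K$ then form a
vector $v$ such that
\[
v=\M v+v^{in}+O(h^\infty),
\]
where $\M$ propagates during time $T$, and $v^{in}$ is a finite sum of WKB states.

Second, a unit of time multiplies the norm of a WKB amplitude by at most
$e^{\epsilon}J^{-1/2}$, where $J$ is the unstable Jacobian, with \emph{the same} $C^k$ norm on
both sides (Proposition \ref{P:step}). Stationary phase loses derivatives, but only in a term
which carries a factor $h$, and we smooth the amplitude in that term. The estimate can then be
iterated just by multiplying constants.

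Third, this estimate applies to plane waves as well. It therefore bounds the remainder $\M^Nv$
of the Neumann series, and not only its terms $\M^nv^{in}$.

\subsubsection*{Relation to other works}
Theorem \ref{T:main} is due to Ingremeau, who extended to variable curvature the results of
Guillarmou and Naud \cite{GN}. Refinements in nonpositive curvature, which build on the same
proof, are in \cite{Ing2,Ing3}. That proof has three long ingredients: a description of all
the truncated evolutions of the incoming Lagrangian manifold, obtained with a second,
non-symplectic, system of coordinates \cite[Theorem 3]{Ing}; estimates to all orders for long
products of Fourier integral operators \cite[Proposition 4.1]{NZ}; and the hyperbolic dispersion
estimate \cite[Proposition 6.3]{NZ}. We use none of them. Nor do we use structural stability,
the H\"older regularity of the hyperbolic splitting, or a second definition of the pressure.

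Several ideas are borrowed. Describing $E_h$ by propagating its incoming part is the approach
of \cite{DG,Ing}. Adapted charts, and the decomposition of an arbitrary state into plane waves
in these charts, come from Nonnenmacher and Zworski \cite{NZ}, who followed \cite{An,AN}.
Summing WKB states under a pressure condition goes back to Ikawa \cite{Ik}. The matrix $\M$ is
a crude relative of the monodromy operator of \cite{NSZ}, and closed microlocal problems near a
trapped set are used systematically in \cite{BFRZ}. Lemmas \ref{L:incl} and \ref{L:graph} are
forms of the inclination lemma and of Hadamard's graph transform \cite[Chapter 6]{KH}. Giving
small weights to high derivatives is a usual device for transfer operators, and compensating a
loss of derivatives by smoothing is the idea of Nash and Moser \cite{Mo}.

\subsubsection*{Organisation of the paper}
Section \ref{S:class} contains the classical dynamics. In section \ref{S:gen} we list the
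standard facts of semiclassical analysis that we use, and state the theorem. The estimate for
one unit of time is proved in section \ref{S:tools}, and the theorem in section \ref{S:proof}.

\section{Propagation of Lagrangian manifolds}\label{S:class}

\subsection{General assumptions}
Let $X$ be a complete noncompact Riemannian manifold of dimension $d$, and let
$V\in C_c^\infty(X;\R)$. We define $p$, $\Phi^t$, $\En$, $\Gamma^\pm$ and $K$ as above, and we
assume that $K\neq\emptyset$. The symplectic form is denoted by $\omega$.

\begin{hyp}[Convexity near infinity]\label{H:conv}
There are a smooth function $\zeta:X\to(0,\infty)$, with $\{\zeta\ge t\}$ compact for all
$t>0$, and a number $\zeta_0>0$, such that $H_p^2\zeta<0$ at each point of $\En$ where
$\zeta\le\zeta_0$ and $H_p\zeta=0$.
\end{hyp}

In \cite{Ing}, $\zeta$ is a boundary defining function. We are free to decrease $\zeta_0$. Set
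\[
Y=\En\cap\{\zeta\ge\zeta_0\},\qquad \partial Y=\En\cap\{\zeta=\zeta_0\},\qquad
Y_s=\bigcap_{|t|\le s}\Phi^t(Y).
\]
Along a trajectory in $\En$, the function $\zeta$ has no local minimum of value $\le\zeta_0$.
Hence
\begin{equation}\label{E:conv}
z\in Y,\quad \Phi^t(z)\in Y,\quad 0<t'<t\quad\Longrightarrow\quad
\Phi^{t'}(z)\in Y\setminus\partial Y .
\end{equation}
Minimising $\zeta$ on the closure of a trapped orbit gives $K\subset Y\setminus\partial Y$. So
the compact sets $Y_s$ decrease to $K$, which is compact and locally maximal. By
\eqref{E:conv}, $Y_{s+1}$ lies in the interior of $Y_s$ relative to $\En$. An orbit in
$\Gamma^\pm$ tends to $K$ as $t\to\mp\infty$, so \eqref{E:conv} also gives
\begin{equation}\label{E:back}
\Phi^{-t}(Y_s\cap\Gamma^+)\subset Y_{s+1}\qquad\text{for all }t\ge1 .
\end{equation}

\begin{hyp}[Hyperbolicity]\label{H:hyp}
The field $H_p$ does not vanish on $K$. There are a metric, a number $\nu\in(0,1)$ and a
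splitting $T_z\En=\R H_p\oplus E_z^+\oplus E_z^-$, $z\in K$, such that
$|d\Phi^{\mp t}v|\le\nu^t|v|$ for $v\in E_z^\pm$ and $t\ge0$.
\end{hyp}

We extend the metric to $T^*X$, write $\Ball(z,\delta)$ for its open balls, and put
$E^{+0}_z=\R H_p\oplus E_z^+$. The splitting is continuous and invariant. Since the flow
preserves $\omega$, the spaces $E_z^\pm$ are isotropic, have dimension $d-1$, and are put in
duality by $\omega$.

We quote two facts from hyperbolic dynamics, the stable manifold theorem and the in-phase
theorem (see \cite{FH}). Each $z\in K$ has a smooth local strong stable manifold
$W^-_{loc}(z)$, whose tangent vectors tend to $0$ under $d\Phi^t$ as $t\to+\infty$. And, $K$
being locally maximal, each orbit which tends to $K$ in the future meets one of these manifolds
at arbitrarily large times.

Let $\Lag\subset\En$ be a Lagrangian submanifold, possibly with boundary. Note that $H_p$ is
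tangent to it.

\begin{hyp}[Transversality]\label{H:trans}
For all $t\ge0$ and $z\in K$, the manifolds $\Phi^t(\Lag)$ and $W^-_{loc}(z)$ are transverse in
$\En$ at each of their common points.
\end{hyp}

By the two facts above, this implies
\begin{equation}\label{E:trans}
T_q\En=T_q\Lag+\{v\in T_q\En:\ |d\Phi^tv|\to0\text{ as }t\to+\infty\}
\qquad\text{for all }q\in\Lag\cap\Gamma^- .
\end{equation}

We write $y=(y_1,y')\in\R\times\R^{d-1}$. For each $\rho\in K$ we fix an \emph{adapted chart}.
This is a symplectic chart $\kappa_\rho=(y,\eta)$, centred at $\rho$ and with connected domain,
such that $\eta_1=p-1$ and such that, at $\rho$, the vectors $\partial_{y'}$ form an orthonormal
basis of $E^+_\rho$ and the vectors $\partial_{\eta'}$ span $E^-_\rho$. Such charts exist by
Darboux's theorem and a linear change of variables. In each of them $H_p=\partial_{y_1}$. The
choice is arbitrary, and no uniformity in $\rho$ is required.

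\subsection{Arrival near the trapped set}

\begin{lemma}\label{L:incl}
Let the points $q_j$ lie in a compact subset of $\Lag\cap\partial Y$, let $t_j\ge0$, and suppose
that $\Phi^{t_j}(q_j)\to z\in K$. Then $d\Phi^{t_j}(T_{q_j}\Lag)\to E_z^{+0}$.
\end{lemma}

\begin{proof}
We have $t_j\to\infty$, because $K\cap\partial Y=\emptyset$. Extend $E^\pm$ continuously to a
neighbourhood of $K$ in $\En$, and decompose tangent vectors as $v=v^0H_p+v^++v^-$. Fix
$\alpha>0$ and consider the open cone $\mathcal C=\{|v^-|<\alpha|v^+|\}$. If $s$ is large, then
over $Y_s$ we have
\[
\text{(a)}\ \ d\Phi^t(\mathcal C)\subset\mathcal C\ \text{ for }1\le t\le2,\qquad\qquad
\text{(b)}\ \ |(d\Phi^1v)^-|\le|v^-|\ \text{ for }v\notin\mathcal C .
\]
Indeed, neither property involves $v^0$, and both hold over $K$ with a factor $\nu$ to spare.

We claim that, for $j$ large, $d\Phi^{t_j}v\in\mathcal C$ for every unit vector
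$v\in T_{q_j}\Lag$ orthogonal to $H_p$. As $\alpha$ is arbitrary, this proves the lemma: any
limit of the tangent spaces is then contained in $E_z^{+0}$, and has the same dimension.

If the claim fails, there are counterexamples $(q_j,v_j)$ which converge, along a subsequence,
to some $(q,v)$. For $j$ large, $\Phi^{t_j+s}(q_j)\in Y$, so that $\Phi^t(q_j)\in Y_s$ for
$s\le t\le t_j$ by \eqref{E:conv}. By (a), $d\Phi^tv_j\notin\mathcal C$ for $s\le t\le t_j-1$.
In the limit, $\Phi^t(q)\in Y_s$ and $d\Phi^tv\notin\mathcal C$ for all $t\ge s$. Thus
$q\in\Gamma^-$, and by (b) the vectors $d\Phi^{s+n}v$, $n\in\mathbb N$, are bounded modulo
$H_p$. Now $\omega$ is invariant and $\omega(H_p,\cdot)$ vanishes on $T\En$. Hence $v$ is
$\omega$-orthogonal to the second summand in \eqref{E:trans}. It is also $\omega$-orthogonal to
$T_q\Lag$, hence to all of $T_q\En$. This forces $v\in\R H_p$, a contradiction.
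\end{proof}

\subsection{The flow in adapted coordinates}
Let $C_0=\max_{z\in K}\|d\Phi^1|_{E_z^+}\|$. We fix $\epsilon>0$, and then $\gamma\in(0,1)$ so
small that
\begin{equation}\label{E:gamma}
\mu:=\frac{\nu+\gamma}{1-\gamma}\le1-2\gamma,\qquad 2C_0\gamma<1,\qquad
(1+2C_0\gamma)^{d-1}\le e^{\epsilon}.
\end{equation}

\begin{definition}
A \emph{model} is a real function on $\R^{2d}$ of the form
\[
\psi(x,\eta)=x_1\eta_1+\langle Dx',\eta'\rangle+c_1\eta_1^2+w(x',\eta),\qquad
\|D\|\le\nu,\quad\|D^{-1}\|\le C_0,\quad\sup\|w''\|\le\gamma .
\]
An \emph{admissible phase} is a real function on $\R^d$ of the form
\[
\phi(y)=\sigma y_1+\varphi(y'),\qquad\sup\|\varphi''\|\le1 .
\]
Here $c_1,\sigma\in\R$, and the smooth functions $w$ and $\varphi$ have bounded derivatives of
each order $\ge2$.
\end{definition}

These functions are defined globally, so that we never have to keep track of domains. Local
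functions are made global by the following \emph{extension procedure}. Let $w$ be smooth near
$0$, let $w_2$ be its Taylor polynomial of order two, and let $\chi$ be a cut-off equal to $1$
near $0$. For small $t>0$, the function $w_2+\chi(\cdot/t)(w-w_2)$ agrees with $w$ near $0$ and
has bounded derivatives of each order $\ge2$. Its Hessian is $w''(0)+O(t)$ everywhere, with a
constant controlled by the third derivatives of $w$.

We say that $\psi$ \emph{generates} a symplectic map $(y,\eta)\mapsto(x,\xi)$ if the graph of
this map is an open subset of $\{y=\partial_\eta\psi(x,\eta),\ \xi=\partial_x\psi(x,\eta)\}$.

\begin{lemma}\label{L:charts}
There are finitely many points $(\rho_b)_{b\in B_1}$ of $K$, with arbitrarily small open
neighbourhoods $\Omega_b$, relatively compact in the domains of $\kappa_b:=\kappa_{\rho_b}$,
and there is $\delta>0$, such that:
\begin{enumerate}
\item[(i)] for each $z\in K$, the ball $\Ball(z,4\delta)$ is contained in some $\Omega_{b(z)}$;
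\item[(ii)] if $z\in K\cap\overline\Omega_b$, then $d\kappa_b(E_z^{+0})$ is the graph of a linear
map $y\mapsto\eta$ of norm $\le1/4$;
\item[(iii)] if $z\in K\cap\overline\Omega_b$ and $\Phi^1(z)\in\overline\Omega_{b'}$, then the
restriction of $\kappa_{b'}\circ\Phi^1\circ\kappa_b^{-1}$ to $\kappa_b(\Ball(z,3\delta))$ is
generated by a model with $|\det D|^{-1}=|\det d\Phi^1|_{E_z^+}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a basis of $T_z\En$, $z\in K$, a \emph{frame} if it consists of $H_p$, an orthonormal basis
of $E_z^+$, and the dual basis of $E_z^-$. In frames, $d\Phi^1$ has the matrix
$\mathrm{diag}(1,D^{-1},{}^tD)$, where $\|D\|\le\nu$, $\|D^{-1}\|\le C_0$, and $|\det D|$ is as
in (iii). At the centre of an adapted chart, $(\partial_y,\partial_{\eta'})$ is a frame. Let
$\gamma'>0$. By continuity of the splitting, each $\rho\in K$ has a neighbourhood $\Omega_\rho$
such that, at each point of $K\cap\overline\Omega_\rho$, the basis
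$(\partial_y,\partial_{\eta'})$ differs from a frame by a matrix within $\gamma'$ of the
identity. Extract a finite cover of $K$. Then (ii) holds if $\gamma'$ is small, and (i) holds if
$\delta$ is small.

Consider the map $(y,\eta)\mapsto(x,\xi)$ in (iii). On $\{d\eta_1=0\}$, its differential at
$\kappa_b(z)$ is $\mathrm{diag}(1,D^{-1},{}^tD)+O(\gamma')$, with a constant which depends only
on $C_0$. So $\partial x/\partial y$ is invertible, and the map has a local generating function
$\psi(x,\eta)$. Since $\xi_1=\eta_1$, the function $\psi-x_1\eta_1$ does not depend on $x_1$. At
the base point, and for $d\eta_1=0$, we have
\[
(dy_1,dy',d\xi')=(dx_1,\ D\,dx',\ {}^tD\,d\eta')+O(\gamma')\,|(dx,d\eta')| .
\]
Thus all second derivatives of $\psi-x_1\eta_1-\langle Dx',\eta'\rangle$ at this point are
$O(\gamma')$, except for $\partial^2_{\eta_1}\psi$, which we call $2c_1$. For $\gamma'$ small,
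the remaining part $w$ has $\|w''\|\le\gamma/2$ at this point, and the extension procedure turns
$\psi$ into a model. There are finitely many pairs $(b,b')$, and $z$ ranges over a compact set.
The inverse function theorem and the extension procedure therefore apply on neighbourhoods of
uniform size, which gives (iii) for $\delta$ small.
\end{proof}

\subsection{The graph transform}
We denote by $\|\cdot\|_*$ the norms of linear and multilinear maps on $\R^d$ induced by the
norm $|v_1|+|v'|$. Given a model $\psi$ and an admissible phase $\phi$, put
\[
\Psi(x;y,\eta)=\psi(x,\eta)-y\cdot\eta+\phi(y).
\]

\begin{lemma}\label{L:graph}
\begin{enumerate}
\item[(i)] For each $x$, the function $\Psi(x;\cdot)$ has a unique critical point $y=g(x)$,
$\eta=\partial\phi(g(x))$. The critical value $\tilde\phi(x)$ is an admissible phase, and $g$ is
a diffeomorphism of $\R^d$ with
\begin{equation}\label{E:g}
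\|dg\|_*\le1,\qquad|\det dg|\le e^\epsilon|\det D| .
\end{equation}
\item[(ii)] Let finitely many models and finitely many admissible phases be given. There is a
set $\F$ of admissible phases which contains the given phases and all linear functions, and is
stable under $\phi\mapsto\tilde\phi$ for each given model. Moreover, each derivative of order
$\ge2$ of $\phi$, and of order $\ge1$ of $g$, is bounded uniformly for $\phi\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=\partial\varphi$, so that $\|df\|\le1$. The critical point equations are
\[
\eta=(\sigma,f(y')),\qquad y'=Dx'+\partial_{\eta'}w(x',\eta),\qquad
y_1=x_1+2c_1\sigma+\partial_{\eta_1}w(x',\eta).
\]
The equation for $y'$ is a fixed point problem for a contraction of ratio $\gamma$. It has a
unique solution $y'=G(x')$, which is smooth. Differentiating, we get
$\|dG-D\|\le\gamma(1+\|dG\|)$. Hence $\|dG\|\le\mu$ and $\|dG-D\|\le2\gamma$. In the same way,
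$y_1-x_1$ is a function of $x'$ whose differential has norm $\le2\gamma$. Now \eqref{E:g}
follows from \eqref{E:gamma}. The map $D^{-1}G$ is the sum of the identity and of a contraction,
so $G$ and $g$ are diffeomorphisms.

Let $F=f\circ G$. We have $\partial\tilde\phi=\partial_x\psi=(\sigma,\tilde f(x'))$, where
\begin{equation}\label{E:GF}
\tilde f={}^tDF+\partial_{x'}w(x',\sigma,F),\qquad G=Dx'+\partial_{\eta'}w(x',\sigma,F).
\end{equation}
So $\|d\tilde f\|\le(\nu+\gamma)\mu+\gamma\le1$. The higher derivatives are bounded next.

(ii) Suppose that $\|d^jf\|\le R_j$ for all $j\ge1$, with $R_1=1$. For $k\ge2$, the chain rule
applied to $F=f\circ G$ and to \eqref{E:GF} gives, at each point,
\[
\|d^kF\|\le R_k+\|d^kG\|+C_k,\qquad\|d^kG\|\le\gamma\|d^kF\|+C_k,\qquad
\|d^k\tilde f\|\le(\nu+\gamma)\|d^kF\|+C_k .
\]
Here $C_k$ accounts for the terms which contain only derivatives of $f$, $F$, $G$ of order
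less than $k$. The first two inequalities bound $d^kF$ and $d^kG$ in terms of $R_k$ and $C_k$.
By induction, $C_k$ therefore depends only on the models and on $R_1,\dots,R_{k-1}$. The three
inequalities give
\[
\|d^k\tilde f\|\le\mu R_k+3C_k .
\]
Choose successively $R_k\ge3C_k/(1-\mu)$, large enough for the given phases. The set $\F$ of all
admissible phases with $\|d^kf\|\le R_k$ for every $k$ has the required properties.
\end{proof}

\section{Generalized eigenfunctions}\label{S:gen}

From now on $P_h=-h^2\Delta-c_0h^2+V$ acts on $X$, where $c_0\in\R$ and $0<h\le1$. We put
$U(t)=e^{-it(P_h-1)/h}$.

\subsection{Facts from semiclassical analysis}
All symbols are classical, that is, they have an expansion in powers of $h$, and the phases of
Lagrangian states and of Fourier integral operators do not depend on $h$. Pseudodifferential
operators, whose class is denoted by $\Pc$, and Fourier integral operators are compactly
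supported and compactly microlocalised. As in \cite[\S2.2]{DZ}, the additive constants in the
local phases of a Fourier integral operator are chosen consistently. The sign $\equiv$ means
equality up to $O(h^\infty)$, in $L^2$ norm or in operator norm on $L^2$. We use the following
standard facts, all about bounded times; see \cite[Chapters 10, 11, 14]{Zw} and
\cite[\S3]{DG}.

\begin{enumerate}
\item[(F1)] If $u$ is $h$-tempered and $\WF(A)\cap\WF(u)=\emptyset$, then $Au\equiv0$. A
tempered solution of $(P_h-1)u=0$ is microlocalised on $\En$, and its local Sobolev norms are
bounded by powers of $h$. If $0\le\chi\le1$, then $\|\Op(\chi)\|\le1+o(1)$.

\item[(F2)] Fourier integral operators compose, and act on Lagrangian states, according to
their symplectic maps. These objects can be written with any phase function which parametrises
the relevant piece of Lagrangian manifold. In particular, a Lagrangian state carried by the
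graph of $\partial\phi$ is $\equiv$ a finite sum of terms $ae^{i(\phi+\mathrm{const})/h}$. If a
Fourier integral operator on $\R^d$ is microlocalised on a connected piece of graph generated by
$\psi$, then, after adding a constant to $\psi$, it is $\equiv$ an operator
\begin{equation}\label{E:FIO}
\T u(x)=(2\pi h)^{-d}\iint e^{\frac ih(\psi(x,\eta)-y\cdot\eta)}\,\alpha(x,y,\eta;h)\,u(y)\,
dy\,d\eta ,
\end{equation}
where $\alpha$ is a compactly supported symbol.

\item[(F3)] A symplectic chart can be quantised by a Fourier integral operator
$\U:L^2(X)\to L^2(\R^d)$ with $\U^*\U=I$ microlocally near the centre of the chart.

\item[(F4)] Let $A\in\Pc$, and let $t$ be bounded. Then $U(t)A$ is $\equiv$ a Fourier integral
operator associated with $\Phi^t$. By Egorov's theorem, $U(t)AU(-t)$ is $\equiv$ an element of
$\Pc$, which is microlocally $0$ (resp.\ $I$) near $\Phi^t(z)$ if $A$ is microlocally $0$
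(resp.\ $I$) near $z$.
\end{enumerate}

\subsection{Assumptions on the generalized eigenfunctions}

\begin{hyp}\label{H:E}
We have $(P_h-1)E_h=0$ and $E_h=E_h^0+E_h^1$, where both terms are $h$-tempered. For each
$\chi\in C_c^\infty(X)$, $\chi E_h^0$ is a Lagrangian state associated with $\Lag$. The set
$\WF(E_h^1)\cap\Gamma^-$ is bounded.
\end{hyp}

This follows from \cite[Hypothesis 5]{Ing}. It is assumed there that, if
$\chi,\chi'\in C_c^\infty(X)$ and $\chi=1$ on a large compact set, then the flow eventually
carries $\WF((1-\chi)\chi'E_h^1)$ away from $\supp\chi$. Since the points of $\Gamma^-$ tend to
$K$, the set $\WF(E_h^1)\cap\Gamma^-$ must then lie over $\supp\chi$. For distorted plane waves,
that hypothesis is checked in \cite[\S3.3]{Ing}, where temperedness comes from the resolvent
bound of \cite{NZ}.

We decrease $\zeta_0$, once and for all, so that
\begin{equation}\label{E:out}
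\WF(E_h^1)\cap\Gamma^-\cap\partial Y=\emptyset .
\end{equation}

The equation is used in the following form (compare \cite[Lemma 3.10]{DG}). Let $A\in\Pc$ and
$t\ge0$. If $\chi\in C_c^\infty(X)$ equals $1$ on a large enough compact set, then
\begin{equation}\label{E:prop}
AE_h\equiv AU(t)\chi E_h .
\end{equation}
Indeed, the derivative of $AU(t')\chi E_h$ with respect to $t'$ is
$-\frac ihAU(t')[P_h,\chi]E_h$. By (F1) and (F4), it is $O(h^\infty)$ for $0\le t'\le t$.

\subsection{Topological pressure}
For $z\in K$, let $J_t(z)=|\det d\Phi^t|_{E_z^+}|$. A set $\Sep\subset K$ is
\emph{$(\delta,t)$-separated} if the orbits of any two of its points are more than $\delta$
apart at some time in $[0,t]$. The pressure is
\[
\Pres=\lim_{\delta\to0}\ \limsup_{t\to\infty}\frac1t\log Z_t(\delta),\qquad
Z_t(\delta)=\sup_{\Sep\ (\delta,t)\text{-separated}}\ \sum_{\rho\in\Sep}J_t(\rho)^{-1/2}.
\]
In \cite{Ing} the Jacobian is taken on $E^{+0}$. This changes $J_t$ by a factor bounded above
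and below, and does not change the pressure. Since $Z_t(\delta)$ increases as $\delta$
decreases, the upper limit is at most $\Pres$ for every $\delta>0$.

\begin{hyp}\label{H:press}
$\Pres<0$.
\end{hyp}

\subsection{Statement of the results}\label{S:statement}

\begin{theorem}\label{T:main}
Assume Hypotheses \ref{H:conv}--\ref{H:press}, and let $0<2\epsilon<|\Pres|$. For every large
enough integer $T$, there are finitely many points $(\rho_b)_{b\in B_1}$ of $K$ and operators
$\Pi_b\in\Pc$, microsupported in small neighbourhoods of these points, such that
$\sum_b\Pi_b=I$ microlocally near $K$, and such that the following holds.

Let $\U_b$ be any Fourier integral operator which quantises the adapted chart at $\rho_b$. There
are sets $\mathcal B_n$ with $\#\mathcal B_n=C\Lambda^n$ for some constants $C,\Lambda$ and,
for $\beta\in\mathcal B_n$, classical symbols $a_{n,\beta,b}$ supported in a fixed compact
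subset of $\R^d$, and smooth real functions $\phi_{n,\beta,b}$ independent of $h$, with two
properties. First, for each $r>0$ there is $M_r>0$ such that
\begin{equation}\label{E:main}
\U_b\Pi_bE_h=\sum_{n=0}^{\lfloor M_r|\log h|\rfloor}\ \sum_{\beta\in\mathcal B_n}
a_{n,\beta,b}\,e^{i\phi_{n,\beta,b}/h}+O_{L^2}(h^r).
\end{equation}
Second, for each $\ell\in\mathbb N$ there is $C_\ell$ such that, for all $n\ge0$ and
$h\in(0,1]$,
\begin{equation}\label{E:decay}
\sum_{\beta\in\mathcal B_n}\|a_{n,\beta,b}\|_{C^\ell}\le C_\ell\,e^{nT(\Pres+2\epsilon)}
\le C_\ell\,e^{n\Pres}.
\end{equation}
\end{theorem}

\begin{remark}
The terms of generation $n$ are carried by pieces of $\kappa_b(\Phi^t(\Lag))$ with
$t=nT+O(1)$. So $n$ counts steps of a fixed large duration, as it does in \cite{Ing}, where this
duration is called $t_0$. The bound stated there is $C_{\ell,\epsilon'}e^{n(\Pres+\epsilon')}$
for all $\epsilon'>0$, and it follows from \eqref{E:decay}.
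\end{remark}

\begin{corollary}\label{C:L2}
Suppose moreover that, as for distorted plane waves, no point of $\En\setminus\Gamma^+$ has its
whole backward orbit in $\WF(E_h^1)$. Then $\|\chi E_h\|_{L^2}=O(1)$ for all
$\chi\in C_c^\infty(X)$.
\end{corollary}

\section{Tools for the proof of Theorem \ref{T:main}}\label{S:tools}

In this section $\T$ is one of finitely many operators of the form \eqref{E:FIO}, each of which
has a model as its phase $\psi$ and satisfies $\|\T\|_{L^2\to L^2}\le1+o(1)$. We take a set $\F$
given by Lemma \ref{L:graph} for these models. All constants are uniform with respect to
$\phi\in\F$. Amplitudes belong to the space $C_b^\infty$ of functions on $\R^d$ which are
bounded together with all their derivatives.

\subsection{Stationary phase to leading order}
Put $m=2d+3$ and $Q_ha=e^{-i\tilde\phi/h}\,\T(ae^{i\phi/h})$. The point of the next lemma is
that the loss $m$ does not depend on $k$.

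\begin{lemma}\label{L:stat}
The operator $Q_h$ maps classical symbols to classical symbols. Its leading term is
$Q_0a=c\cdot(a\circ g)$, where $c$ is independent of $h$, is supported in a fixed compact set,
and is bounded in each $C^k$. We have
\begin{equation}\label{E:stat}
\|(Q_h-Q_0)a\|_{C^k}\le C_kh\|a\|_{C^{k+m}},\qquad|c|\le|\det dg|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\Psi$ in $(y,\eta)$ is
$\left(\begin{smallmatrix}\phi''&-I\\-I&\psi''_{\eta\eta}\end{smallmatrix}\right)$. The first
row of $\phi''$ vanishes, so $\psi''_{\eta\eta}\phi''=w''_{\eta\eta}\phi''$ has norm $\le\gamma$.
The Hessian therefore has a uniformly bounded inverse everywhere.

Let $W\in\R^{2d}$ be the difference between $(y,\eta)$ and the critical point, and write
$\Psi-\tilde\phi=\Xi(x,W)$. Then $\Xi$ and $\partial_W\Xi$ vanish at $W=0$. By Lemma
\ref{L:graph}(ii), all derivatives of order $\ge1$ of $\partial_W\Xi$ are uniformly bounded. In
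particular, the $x$-derivatives of $\Xi$ of order $\ge1$ are $O(|W|)$. Hadamard's global inverse
function theorem gives $|\partial_W\Xi|\ge|W|/C$.

Split the integral with a cut-off to a small ball of fixed radius around $W=0$. On this ball,
and locally in $x$, the Morse lemma turns $\Xi$ into a fixed quadratic form, by a change of
variables with uniformly bounded derivatives. We may then differentiate $k$ times in $x$ under
the integral sign and apply quadratic stationary phase \cite[Chapter 3]{Zw}. This gives a full
expansion in powers of $h$, with a first term of the form $c\cdot(a\circ g)$. The remainder
after that term is bounded by $h$ times $2d+3$ further derivatives of the amplitude.

Away from $W=0$, an $x$-derivative either falls on the amplitude or produces a factor
$O(|W|/h)$. One integration by parts in $W$ removes this factor, at the price of one derivative
of $a$. After $d+1$ more integrations by parts, and since the support of $\alpha$ has bounded
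volume, this part is $O(h\|a\|_{C^{k+d+1}})$ in $C^k$. Further integrations show that it does
not contribute to the expansion. This proves the first inequality in \eqref{E:stat}.

Finally, take $a\in C_c^\infty$ and let $h\to0$ in $\|Q_ha\|_{L^2}\le(1+o(1))\|a\|_{L^2}$. We get
$\int|c|^2|a\circ g|^2\le\int|\det dg|\,|a\circ g|^2$. As $a$ is arbitrary, the second
inequality follows.
\end{proof}

\subsection{An estimate without loss of derivatives}
For $k\ge m$ and a small number $\tau_k\in(0,1]$, we use the following norm, which is equivalent
to the $C^k$ norm:
\[
\|a\|_k=\max_{0\le j\le k}\ \tau_k^{\,j}\sup_y\|d^ja(y)\|_* .
\]

\begin{proposition}\label{P:step}
For each $\phi\in\F$ and each $h$, there is a linear map $a\mapsto\tilde a$ on $C_b^\infty$ such
that $\tilde a$ is supported in a fixed compact set, and is a classical symbol if $a$ is one.
For each $k\ge m$, there are $\tau_k,h_k,C_k>0$ such that, for $h\le h_k$,
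\begin{align}
\|\tilde a\|_k&\le e^{\epsilon}\,|\det D|^{1/2}\,\|a\|_k,\label{E:step1}\\
\big\|\T(ae^{i\phi/h})-\tilde a\,e^{i\tilde\phi/h}\big\|_{L^2}&\le C_k\,h^{k/(2m)}\,\|a\|_k .
\label{E:step2}
\end{align}
\end{proposition}

\begin{proof}
Let $\Theta_h=\chi(-ih^{1/(2m)}\partial_y)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near
$0$. This is the convolution, at scale $h^{1/(2m)}$, with a Schwartz function whose integral is
$1$ and whose higher moments vanish. By differentiating the kernel, and by Taylor's formula, we
get
\begin{equation}\label{E:smooth}
\|\Theta_ha\|_{C^{k+m}}\le C_kh^{-1/2}\|a\|_{C^k},\qquad
\|a-\Theta_ha\|_{C^j}\le C_kh^{(k-j)/(2m)}\|a\|_{C^k}\quad(j\le k).
\end{equation}
We define, independently of $k$,
\[
\tilde a=Q_0a+(Q_h-Q_0)\Theta_ha,\qquad\text{so that}\qquad
Q_ha-\tilde a=(Q_h-Q_0)(a-\Theta_ha).
\]
Both functions are supported in a fixed compact set. By \eqref{E:stat} and \eqref{E:smooth}, the
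second one is $O(h^{1+(k-m)/(2m)}\|a\|_{C^k})$ in $C^0$, which gives \eqref{E:step2}. If $a$ is
a classical symbol, then $Q_ha-\tilde a=O(h^\infty)$ in every $C^j$, so $\tilde a$ is classical.

It remains to prove \eqref{E:step1}. The derivative $d^j(Q_0a)$ is the sum of
$c\cdot(d^ja\circ g)(dg,\dots,dg)$ and of terms which contain derivatives of $a$ of order less
than $j$, with bounded coefficients. Since $\|dg\|_*\le1$,
\[
\|Q_0a\|_k\le(\sup|c|+C_k\tau_k)\|a\|_k ,
\]
where $C_k$ does not depend on $\tau_k$. By \eqref{E:stat} and \eqref{E:smooth},
\[
\|(Q_h-Q_0)\Theta_ha\|_k\le C_kh^{1/2}\|a\|_{C^k}\le C_k'\tau_k^{-k}h^{1/2}\|a\|_k .
\]
Moreover $\sup|c|\le e^{\epsilon/2}|\det D|^{1/2}$, by \eqref{E:g} and \eqref{E:stat}. It
suffices to choose first $\tau_k$, and then $h_k$, small enough.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Choice of the cut-offs}
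Take $\epsilon$ as in the theorem, $\gamma$ as in \eqref{E:gamma}, and then $\Omega_b$ and
$\delta$ as in Lemma \ref{L:charts}. The sets $\Omega_b$ being small, (F3) provides
quantisations $\U_b$ of $\kappa_b$ with $\U_b^*\U_b=I$ microlocally near $\overline\Omega_b$. We
work with these, and pass to other quantisations at the end.

Let $T$ be a large integer, and let $\Sep\subset K$ be a maximal $(\delta,T)$-separated set. By
the definition of the pressure,
\begin{equation}\label{E:theta}
\sum_{\rho\in\Sep}e^{\epsilon T}J_T(\rho)^{-1/2}\le\theta:=e^{T(\Pres+2\epsilon)}
\le e^{\Pres}<1 .
\end{equation}
By maximality, $K$ is covered by the open sets
\[
V_\rho=\{z\in T^*X:\ \dist(\Phi^t(z),\Phi^t(\rho))<2\delta\text{ for }0\le t\le T\},\qquad
\rho\in\Sep .
\]

\begin{lemma}\label{L:source}
If $s$ is large enough, the following holds. Let $A\in\Pc$ satisfy $\WF(A)\subset\Omega_b$ and
$\WF(A)\cap\En\subset Y_s\setminus\Gamma^+$. Then $\U_bAE_h$ is $\equiv$ a finite sum of terms
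$ae^{i\phi/h}$, where $\phi$ is an admissible phase and $a$ is a compactly supported classical
symbol.
\end{lemma}

\begin{proof}
The set $\Sigma=\WF(E_h^0)\cap\partial Y$ is a compact subset of $\Lag$. For $s$ large, we have:
\begin{enumerate}
\item[(a)] if $q\in\partial Y$ and $\Phi^t(q)\in Y$ for $0\le t\le s$, then $q\notin\WF(E_h^1)$;
\item[(b)] if $q\in\Sigma$, $t\ge0$ and $\Phi^t(q)\in Y_s\cap\overline\Omega_b$, then
$d(\kappa_b\circ\Phi^t)(T_q\Lag)$ is the graph of a linear map $y\mapsto\eta$ of norm $\le1/2$.
\end{enumerate}
Indeed, a sequence of counterexamples with $s\to\infty$ would have a convergent subsequence. In
case (a) this contradicts \eqref{E:out}, and in case (b) it contradicts Lemmas \ref{L:incl} and
\ref{L:charts}(ii).

By (F1) and a partition of unity, we may assume that $\WF(A)$ lies in a small neighbourhood of a
point $z\in(Y_s\cap\Omega_b)\setminus\Gamma^+$. The backward orbit of $z$ leaves $Y$, at a point
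$q=\Phi^{-t}(z)\in\partial Y$ with $t\ge s$. By \eqref{E:prop}, (F4) and (a),
\[
\U_bAE_h\equiv\U_bAU(t)\chi E_h^0 .
\]
This is $O(h^\infty)$ if $q\notin\Sigma$. Otherwise it is a Lagrangian state, carried by a small
piece of $\kappa_b(\Phi^t(\Lag))$ around $\kappa_b(z)$. By (b), this piece is the graph of
$\partial\phi$, where $\|\phi''\|\le1/2$ at the base point. It lies in $\{\eta_1=0\}$, so $\phi$
depends only on $y'$. The extension procedure makes $\phi$ admissible, and we conclude by (F2).
\end{proof}

We now fix $s$ as in Lemma \ref{L:source}, and so large that $Y_s\subset\bigcup_\rho V_\rho$.
Since $Y_{s+1}$ lies in the interior of $Y_s$, there are functions
$\pi_\rho\in C_c^\infty(V_\rho;[0,1])$ such that
\[
\En\cap\supp\pi_\rho\subset Y_s,\qquad\sum_{\rho\in\Sep}\pi_\rho=1\ \text{ on a neighbourhood
of $Y_{s+1}$ in $T^*X$}.
\]
With $b(\rho)$ as in Lemma \ref{L:charts}(i), we set
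\[
A_\rho=\Op(\pi_\rho),\qquad\Pi_b=\sum_{\rho:\ b(\rho)=b}A_\rho,\qquad
v_\rho=\U_{b(\rho)}A_\rho E_h .
\]
Then $\WF(\Pi_b)\subset\Omega_b$, and $\Pi=\sum_b\Pi_b$ equals $I$ microlocally near
$Y_{s+1}\supset K$. The function $\U_b\Pi_bE_h$ is the sum of the $v_\rho$ with $b(\rho)=b$. So
we have to expand the vector $v=(v_\rho)_{\rho\in\Sep}$.

\subsection{A closed system near the trapped set}
Let $\rho'\in\Sep$. By (F4), $A_{\rho'}\equiv A_{\rho'}U(T)\Pi U(-T)+A^{in}_{\rho'}$, where
$A^{in}_{\rho'}\in\Pc$ is microsupported in $\supp\pi_{\rho'}\setminus\Phi^T(Y_{s+1})$. This set
does not meet $\Gamma^+$, by \eqref{E:back}. Hence Lemma \ref{L:source} applies to
\[
v^{in}_{\rho'}=\U_{b(\rho')}A^{in}_{\rho'}E_h .
\]
Using \eqref{E:prop} for the operator $A_{\rho'}-A_{\rho'}^{in}$ and for $t=T$, we get
\begin{equation}\label{E:presystem}
v_{\rho'}\equiv\sum_{\rho\in\Sep}\U_{b(\rho')}A_{\rho'}U(T)A_\rho E_h+v^{in}_{\rho'} .
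\end{equation}

We now write the term of index $\rho$ as $\M_{\rho'\rho}v_\rho$. If
$\dist(\Phi^T(\rho),\rho')\ge4\delta$, this term is $O(h^\infty)$, and we put
$\M_{\rho'\rho}=0$. Otherwise, let $z_j=\Phi^j(\rho)$, let $b_j=b(z_j)$ for $0\le j<T$, and let
$b_T=b(\rho')$. Then $z_j\in\Omega_{b_j}$ for $0\le j\le T$. For $j<T$, let $\widetilde A_j$
quantise a function in $C_c^\infty(\Ball(z_j,3\delta);[0,1])$ which equals $1$ on
$\Ball(z_j,2\delta)$, and let $\widetilde A_T=A_{\rho'}$. By Lemma \ref{L:charts}(iii), (F2) and
(F4), there are operators $\T_j$ of the form \eqref{E:FIO} such that
\[
\T_j\equiv\U_{b_{j+1}}\widetilde A_{j+1}\,U(1)\,\widetilde A_j\,\U_{b_j}^*,\qquad0\le j<T .
\]
The phase of $\T_j$ is a model with $|\det D|=J_1(z_j)^{-1}$, and $\|\T_j\|\le1+o(1)$ by (F1).
We put $\M_{\rho'\rho}=\T_{T-1}\cdots\T_0$. For $j<T$, the set $\Phi^j(\supp\pi_\rho)$ is
contained in $\Ball(z_j,2\delta)$, where $\widetilde A_j$ and $\U_{b_j}^*\U_{b_j}$ are
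microlocally the identity. Hence
$\M_{\rho'\rho}\U_{b(\rho)}A_\rho\equiv\U_{b(\rho')}A_{\rho'}U(T)A_\rho$, and
\eqref{E:presystem} becomes $v\equiv\M v+v^{in}$.

The norm of $\M$ is bounded independently of $h$. For $N=O(|\log h|)$, its first $N$ powers are
therefore bounded by a fixed power of $h$, and
\begin{equation}\label{E:neumann}
v\equiv\sum_{n=0}^{N-1}\M^nv^{in}+\M^Nv .
\end{equation}

\subsection{Evolution of the WKB states}
We have introduced finitely many operators $\T_j$, and finitely many admissible phases in
$v^{in}$. Let $\F$ be the corresponding set given by Lemma \ref{L:graph}(ii).

Let $u$ be a vector with a single nonzero component, of index $\rho_0$, equal to $ae^{i\phi/h}$
with $\phi\in\F$ and $a\in C_b^\infty$. Then $\M^nu$ is the sum, over the words
$\beta=(\rho_1,\dots,\rho_n)\in\Sep^n$, of the functions
\[
u_\beta=\M_{\rho_n\rho_{n-1}}\cdots\M_{\rho_1\rho_0}(ae^{i\phi/h}),
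\]
placed in the component of index $\rho_n$. Applying Proposition \ref{P:step} $nT$ times, we
obtain a phase $\phi_\beta\in\F$ and an amplitude $a_\beta$. (If one of the factors is zero, we
take $a_\beta=0$ and $\phi_\beta=0$.) Let $k\ge m$ and $h\le h_k$. By \eqref{E:step1} and the
chain rule for $J_t$,
\[
\|a_\beta\|_k\le\|a\|_k\prod_{j=0}^{n-1}e^{\epsilon T}J_T(\rho_j)^{-1/2}.
\]
Summing over $\beta$ and using \eqref{E:theta}, we get
\begin{equation}\label{E:sum}
\sum_{\beta\in\Sep^n}\|a_\beta\|_k\le\#\Sep\ \theta^n\,\|a\|_k .
\end{equation}

The errors need only a crude bound. There are at most $nT(\#\Sep)^n$ of them. By
\eqref{E:step1} and \eqref{E:step2}, each has norm at most $C_kh^{k/(2m)}e^{\epsilon nT}\|a\|_k$,
and it is then propagated by at most $nT$ operators of norm $\le2$. So there is a constant
$C_1$, \emph{independent of $k$}, such that
\begin{equation}\label{E:err}
\sum_{\beta\in\Sep^n}\|u_\beta-a_\beta e^{i\phi_\beta/h}\|_{L^2}\le
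C_k\,C_1^n\,h^{k/(2m)}\|a\|_k .
\end{equation}
The amplitudes $a_\beta$ do not depend on $k$, and $k$ is arbitrary. Hence the left-hand side is
$O(h^\infty)$, uniformly for $n=O(|\log h|)$, for $\phi\in\F$, and for $a$ bounded in
$C_b^\infty$.

\subsection{End of the proof}

\paragraph{The remainder.}
The set $\F$ contains all linear phases. So \eqref{E:sum} and \eqref{E:err} apply, with $a=1$,
to a vector $u$ whose only nonzero component is a plane wave $e^{iy\cdot\vartheta}$. For
$1\le N=O(|\log h|)$, the amplitudes $a_\beta$ are supported in a fixed compact set, and we get
$\|\M^Nu\|_{L^2}\le C\theta^N+O(h^\infty)$, uniformly in $\vartheta\in\R^d$. On the other hand,
\[
v_\rho(y)=(2\pi)^{-d}\int e^{iy\cdot\vartheta}\,\hat v_\rho(\vartheta)\,d\vartheta,\qquad
\|\hat v_\rho\|_{L^1}\le C\|v_\rho\|_{H^d}\le Ch^{-L}
\]
for some $L>0$, because $E_h$ is tempered. The kernel of $\M$ is smooth and compactly supported,
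so we may apply $\M^N$ under the integral sign. This gives
\[
\|\M^Nv\|_{L^2}\le Ch^{-L}\theta^N+O(h^\infty).
\]
The right-hand side is $O(h^r)$ if $M_r=(r+L)/|\log\theta|$ and
$N=\lfloor M_r|\log h|\rfloor+1$.

\paragraph{The main terms.}
By Lemma \ref{L:source}, $v^{in}\equiv\sum_{i\in I}u^i$, where $I$ is finite and each $u^i$ is a
vector of the type considered above, with a classical amplitude and a phase independent of $h$.
Put $\mathcal B_n=I\times\Sep^n$. For $\beta=(i,\rho_1,\dots,\rho_n)$, let $\phi_{n,\beta,b}$ and
$a_{n,\beta,b}$ be the phase and the amplitude obtained from $u^i$ and from this word, the
amplitude being replaced by $0$ if $b(\rho_n)\neq b$. Then \eqref{E:neumann}, \eqref{E:err} and
the bound on the remainder give \eqref{E:main}. Inequality \eqref{E:sum} with $k=\max(\ell,m)$
gives \eqref{E:decay} for $h\le h_k$.

To cover all $h\in(0,1]$, we set $a_{n,\beta,b}=0$ when $nh>1$. The symbols remain classical, and
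\eqref{E:main} is unchanged for small $h$. For $h>h_k$, only the finitely many symbols with
$n<1/h_k$ are left, so \eqref{E:decay} holds with a larger $C_\ell$.

\paragraph{Other quantisations.}
Let $\U_b'$ be another Fourier integral operator which quantises $\kappa_b$. Then
$\U_b'\Pi_b\equiv(\U_b'\U_b^*)\,\U_b\Pi_b$. By (F2), $\U_b'\U_b^*$ has the form \eqref{E:FIO}
with $\psi=x\cdot\eta+\mathrm{const}$. The proof of Lemma \ref{L:stat}, apart from its last
paragraph, applies to this phase, with $g(x)=x$. So this operator adds a constant to each phase
in $\F$, and replaces a classical amplitude $a$ by a classical amplitude whose $C^\ell$ norm is
at most $C_\ell\|a\|_{C^{\ell+m}}$. It is bounded on $L^2$, and therefore preserves
\eqref{E:main} and \eqref{E:decay}. Theorem \ref{T:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C:L2}]
Theorem \ref{T:main} gives $\|\Pi E_h\|_{L^2}=O(1)$. By (F1) and a partition of unity, it is
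enough to bound $AE_h$ when $A$ is microsupported near a point $z\in\En$. By \eqref{E:prop} and
(F4), $AE_h\equiv U(t)A_tE_h$, where $A_t\in\Pc$ is microsupported near $\Phi^{-t}(z)$. If
$z\in\Gamma^+$, we choose $t$ so that $\Phi^{-t}(z)\in Y_{s+1}$, and then
$A_tE_h\equiv A_t\Pi E_h$. Otherwise we choose $t$ so that $\Phi^{-t}(z)\notin\WF(E_h^1)$, and
then $A_tE_h\equiv A_tE_h^0$. Both functions are bounded in $L^2$.
\end{proof}

\end{document}
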